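\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Dyes}{\mathcal{D}_{\mathrm{yes}}}
\newcommand{\Dno}{\mathcal{D}_{\mathrm{no}}}

\title{Tight Bounds for Testing Unateness of Distributions\\ with Conditional Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

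\begin{document}
\maketitle

\begin{abstract}
A distribution on $\{-1,1\}^n$ is unate if its mass function is either nondecreasing or nonincreasing in each coordinate. Lee, Nadimpalli, Qiao and Rubinfeld~\cite{LNQR26} gave a unateness tester with $\tilde O(n^{3/2}/\eps^2)$ subcube conditioning queries. They also proved a lower bound of $\tilde\Omega(n^{2/3})$ for testers restricted to subcubes of constant dimension, and left the general case open. We show that the query complexity is $\tilde\Theta(n/\eps^2)$. Our tester conditions only on edges, while our lower bound holds against adaptive testers that condition on \emph{arbitrary subsets} of the cube.

We build on the directed isoperimetry and moment matching that Chakrabarty, Chen, Ristic, Seshadhri and Waingarten~\cite{CCRSW25} used for monotonicity. Moment matching in this model had been confined to product distributions, all of which are unate. We remove that restriction by showing that the acceptance probability of a tester is an analytic function of each bias, with controlled growth.

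We also treat the hypergrid $[m]^n$. For $m$ up to $\sqrt n/\eps$, apart from logarithmic factors, testing unateness and testing monotonicity both take $\tilde\Theta(mn/\eps^2)$ subcube queries.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

A distribution tester has access to an unknown distribution $p$, and must decide whether $p$ has a given property or is far from all distributions that have it. On the hypercube, even uniformity costs $2^{\Omega(n)}$ independent samples. Conditional sampling~\cite{CFGM16,CRS15} avoids such costs. The tester names a set $S$ and receives a fresh sample from $p$ conditioned on $S$. We work on the hypergrid $[m]^n$, identifying $[2]^n$ with $\{-1,1\}^n$, and consider three versions of the model. From weakest to strongest, they are as follows.
\begin{itemize}
\item \emph{Line queries}, also called the coordinate oracle~\cite{BCSV23}. The tester may draw ordinary samples, and may condition on the values of all coordinates but one.
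\item \emph{Subcube queries}~\cite{CRS15,BC18,CM24}. The tester may condition on the values of any set of coordinates.
\item \emph{Arbitrary queries}~\cite{CFGM16,CRS15}. The tester may condition on any subset of the domain.
\end{itemize}
Each sample received counts as one query, and queries may be chosen adaptively.

Our subject is unateness. For $\sigma\in\{-1,1\}^n$, a function on $[m]^n$ is \emph{$\sigma$-monotone} if it is nondecreasing in the coordinates with $\sigma_i=1$ and nonincreasing in the others. We identify a distribution with its mass function. It is \emph{unate} if it is $\sigma$-monotone for some $\sigma$, and \emph{monotone} if $\sigma$ can be taken to be all ones. It is \emph{$\eps$-far} from a property if its total variation distance to every distribution with the property is at least $\eps$. A tester must accept distributions with the property, and reject $\eps$-far ones, each with probability at least $2/3$.

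Chakrabarty, Chen, Ristic, Seshadhri and Waingarten~\cite{CCRSW25} proved that monotonicity on the hypercube takes $\tilde\Theta(n/\eps^2)$ subcube queries. Lee, Nadimpalli, Qiao and Rubinfeld~\cite{LNQR26} then took up unateness, and gave a tester with $\tilde O(n^{3/2}/\eps^2)$ queries. They also showed that, for a constant $\eps$, a tester using $Q_1$ samples and $Q_2$ queries to subcubes of dimension at most $d$ must have $Q_1+2^dQ_2=\Omega(n^{2/3}/\log^3n)$. This says nothing about subcubes of dimension $\log_2 n$ or more. They posed the problem of improving the lower bound and identified an obstacle. The hard instances behind the known lower bounds for general subcube queries are product distributions, and every product distribution on the cube is unate. How many queries does testing unateness take?

\subsection{Our Contributions}

\paragraph{Testing Unateness.} We answer the question up to logarithmic factors. The answer is the same in all three models.

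\begin{theorem}[Unateness Testing Upper Bound]\label{thm:ub}
For all $n\ge1$, $m\ge2$ and $\eps\in(0,1)$, unateness of distributions on $[m]^n$ can be tested with
\[
O\Big(\frac{mn}{\eps^2}\log^3\frac{mn}{\eps}\Big)
\]
line queries, and so can monotonicity. On the hypercube this is $\tilde O(n/\eps^2)$.
\end{theorem}

\begin{theorem}[Unateness Testing Lower Bound]\label{thm:lb}
Let $n$ be at least a sufficiently large absolute constant, and let $0<\eps\le1/144$. Suppose that an algorithm with arbitrary queries accepts every monotone distribution on $\{-1,1\}^n$, and rejects every distribution that is $\eps$-far from unate, each with probability at least $2/3$. Then it makes
\[
\Omega\Big(\frac{n}{\eps^2\log^3n}\Big)
\]
queries.
\end{theorem}

Theorem~\ref{thm:lb} applies to unateness testers and to monotonicity testers alike. In particular, the edge tester of~\cite{CCRSW25} is nearly optimal even among testers with arbitrary conditioning.

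\paragraph{Directed Isoperimetry.} The analysis of our tester uses a directed form of the Efron--Stein inequality. Write $\dist(f,C)$ for the Euclidean distance from a function $f$ to a set $C$ of functions.

\begin{theorem}\label{thm:es}
Let $C_i$ be the set of functions $[m]^n\to\R$ that are nondecreasing in coordinate $i$. Every $f:[m]^n\to\R$ satisfies
\[
\dist(f,C_1\cap\dots\cap C_n)^2\le\sum_{i=1}^n\dist(f,C_i)^2 .
\]
\end{theorem}

The case $m=2$ is the directed Poincar\'e inequality of Fei and Ferreira Pinto Jr.~\cite{FF25}. We give a short proof for all $m$.

\paragraph{Hypergrids.} With subcube queries, the factor $m$ in Theorem~\ref{thm:ub} is necessary over a wide range of parameters.

\begin{theorem}[Hypergrid Lower Bound]\label{thm:grid}
There is an absolute constant $c>0$ such that the following holds for all sufficiently large $n$, all $0<\eps\le1/640$, and all $m\ge3$ with $m\log^2(mn)\le c\sqrt n/\eps$. Testing unateness, or monotonicity, of distributions on $[m]^n$ requires $\Omega\big(mn/(\eps^2\log^3(mn))\big)$ subcube queries.
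\end{theorem}

We do not determine the exact logarithmic factors, or the complexity for larger $m$.

\subsection{Main Ideas}

Two ideas of~\cite{CCRSW25} underlie this work. The first is to apply a directed isoperimetric inequality to the mass function, which turns distance from monotonicity into biases that conditional queries can detect. The second is to hide small negative biases among nonnegative ones by matching moments.

\paragraph{Unateness Testing Upper Bound.} To reject, the tester must find one coordinate that shows evidence against both orientations. We apply Theorem~\ref{thm:es} to $\sqrt p$. This assigns to each coordinate $i$ and sign $s$ a number $a_i^s$, the average squared violation of orientation $s$ on a line in direction $i$. If $p$ is $\eps$-far from unate, then $\sum_ia_i^{\sigma_i}\ge\eps^2$ for every $\sigma$. The sum is additive over coordinates, so we may minimize each term separately:
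\[
\sum_i\min(a_i^{1},a_i^{-1})\ge\eps^2 .
\]
Evidence against $\sigma_i=s$ can be found with $\tilde O(m/a_i^s)$ queries, whether the violations are rare and large or common and small. Both orientations of coordinate $i$ can therefore be ruled out at cost $\tilde O(m/\min_sa_i^s)$. A dyadic search over coordinates gives the theorem.

\paragraph{Unateness Testing Lower Bound.} Our hard instances are mixtures of two product distributions. The first component has biases drawn from one of two moment-matched laws, as in~\cite{CCRSW25}. The second is fixed, has positive biases, and is supported on half of the cube. If all biases are nonnegative, the mixture is monotone. A coordinate with a negative bias points down in one half of the cube and up in the other, so no choice of orientation repairs it.

For a mixture, conditional queries can no longer be simulated by independent samples. For example, a query to one edge compares the masses of the two components at a chosen point, and adaptive queries can combine such comparisons. We avoid analyzing what the tester learns. Instead we fix all biases but one, call it $t$, and allow $t$ to be complex. The ``probabilities'' of the answers to a query are then complex numbers, but their absolute values sum to at most $1+O(|t|^2)$, whatever set was queried. Hence the acceptance probability of a $Q$-query tester is analytic in $t$, with modulus at most $e^{O(Q|t|^2)}$. By Cauchy's estimate it is very close to a polynomial of low degree, which cannot tell the two laws apart. We then replace the biases one at a time.

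\paragraph{Hypergrids.} For $m\ge3$ we give each coordinate a slowly rising staircase as its marginal, and put a separate bias inside each step. A subcube query sees a given step with probability $O(1/m)$. The same analytic estimate then gains a factor of $m$.

\subsection{Related Work}

The papers~\cite{CCRSW25} and~\cite{LNQR26} are the closest to ours. The former extends the directed Talagrand inequality of Khot, Minzer and Safra~\cite{KMS18} to real-valued functions, and the latter uses this extension to analyze an edge tester for unateness. On the cube, that extension could replace Theorem~\ref{thm:es} in our analysis at the price of a logarithmic factor. Our proof of Theorem~\ref{thm:es} uses an idea from the dynamical proofs in~\cite{Fer24,FF25}: correcting a function in one direction does no harm in the others. For Boolean functions this idea goes back to~\cite{GGLRS00}.

\paragraph{Unateness Testing of Functions.} The problem was introduced in~\cite{GGLRS00}. For Boolean functions and constant $\eps$, its complexity is $\tilde\Theta(n^{2/3})$~\cite{CWX17,CW19}. The lower bound of~\cite{LNQR26} is a reduction from this problem, so that route cannot reach a linear bound. For real-valued functions under Hamming distance, optimal testers are given in~\cite{BCPRS20}. As in that work, we search for a coordinate whose less frequent type of violation is still frequent enough. The dyadic search we use is Levin's work investment strategy (see~\cite{Gol14}).

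\paragraph{Lower Bounds for Conditional Sampling.} Bounds against arbitrary adaptive queries have mostly come from reductions from testing Boolean strings~\cite{CFGM16}, or from arguments specific to label-invariant properties~\cite{CFGM16,ACK15,CCK24}. The latter give bounds that are at most doubly logarithmic in the domain size. Moment matching is a standard tool for independent samples~\cite{RRSS09,Val11}. It reached the subcube model through product instances~\cite{CJLW21,CCRSW25}. Replacing moment-matched variables one at a time is Lindeberg's method, which Chen, De, Servedio and Tan~\cite{CDST15} used against non-adaptive testers of Boolean monotonicity. Perturbing pairs of adjacent bins by moment-matched amounts, as we do on hypergrids, follows Cheng, Kane and Zheng~\cite{CKZ23}, who studied independent samples.

\section{Testing Unateness}

In this section we prove Theorem~\ref{thm:ub}, with success probability $0.9$.

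For a distribution $\nu$ on $[m]$ and a sign $s$, let $D^s(\nu)$ be the Euclidean distance from the vector $\sqrt\nu$ to the cone of nondecreasing vectors (if $s=1$) or nonincreasing vectors (if $s=-1$). Then
\begin{equation}\label{eq:lip}
0\le D^s(\nu)\le1\qquad\text{and}\qquad|D^s(\nu)-D^s(\nu')|\le\|\sqrt\nu-\sqrt{\nu'}\|_2 .
\end{equation}
For $x$ in the support of $p$, let $p_{x,i}$ be the conditional law of coordinate $i$ given that the other coordinates agree with $x$. Define
\[
a_i^s=\E_{x\sim p}\big[D^s(p_{x,i})^2\big].
\]
For $\tau\in(0,1]$, define a set of scales and a number of repetitions by
\[
I(\tau)=\{k\in\mathbb Z_{\ge0}:2^{-k}>\tau/4\},\qquad t(k,\tau)=\lceil16\cdot2^{-k}/\tau\rceil .
\]
Note that $t(k,\tau)\le20\cdot2^{-k}/\tau$ for $k\in I(\tau)$. The algorithm appears in Figure~\ref{fig:alg}. It only conditions on lines of positive mass.

\begin{figure}[ht]
\begin{framed}
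\noindent\textbf{Algorithm for Testing Unateness of Distributions.} Let $\Lambda=\lceil\ln(10^6mn^2/\eps^2)\rceil$.
\begin{enumerate}
\item For each $j\in I(1/n)$, repeat the following $t(j,1/n)$ times. Choose $i\in[n]$ uniformly and put $\tau=2^{-j}\eps^2$. Then, for each $k\in I(\tau)$, do the following $t(k,\tau)$ times:
\begin{itemize}
\item Draw $x\sim p$. Draw $4m2^k\Lambda$ samples from $p_{x,i}$ using line queries, and let $\hat\nu$ be their empirical distribution.
\item For each sign $s$ with $D^s(\hat\nu)\ge2^{-k/2}/2$, record the pair $(i,s)$.
\end{itemize}
\item Reject if both $(i,1)$ and $(i,-1)$ were recorded for some $i$. Otherwise accept.
\end{enumerate}
\end{framed}
\caption{The unateness tester. A recorded pair $(i,s)$ is evidence against $\sigma_i=s$.}\label{fig:alg}
\end{figure}

\begin{claim}\label{clm:count}
The algorithm makes $O\big(mn\eps^{-2}\log^3(mn/\eps)\big)$ queries, and examines at most $2400n^2/\eps^2$ lines.
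\end{claim}

\begin{proof}
For given $j$ and $k$, the number of lines examined is at most
\[
20n2^{-j}\cdot20\cdot2^{j-k}/\eps^2=400n2^{-k}/\eps^2 .
\]
Each costs $1+4m2^k\Lambda$ queries, and there are $O(\log^2(2n/\eps))$ pairs $(j,k)$. This gives the first bound. For the second, sum over $k$ and use $|I(1/n)|\le3n$.
\end{proof}

Call a run \emph{accurate} if $\|\sqrt{\hat\nu}-\sqrt{p_{x,i}}\|_2<2^{-k/2}/2$ for every line examined, where $k$ is the scale at which it was examined.

\begin{claim}\label{clm:acc}
For every $p$, the run is accurate with probability at least $0.99$.
\end{claim}

\begin{proof}
Let $\hat b$ be the empirical frequency of an event of probability $b$ in $r$ trials. The relative entropy between Bernoulli laws with means $b'$ and $b$ is at least $(\sqrt{b'}-\sqrt b)^2$. The Chernoff bound therefore gives $\Pr[|\sqrt{\hat b}-\sqrt b|\ge u]\le2e^{-ru^2}$. Apply this to each of the $m$ symbols, with $r=4m2^k\Lambda$ and $u^2=2^{-k}/(4m)$. A given line then violates the requirement with probability at most $2me^{-\Lambda}$. A union bound over the lines, using Claim~\ref{clm:count}, completes the proof.
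\end{proof}

\begin{lemma}\label{lem:accept}
If $p$ is unate, the algorithm accepts with probability at least $0.99$.
\end{lemma}

\begin{proof}
If $p$ is $\sigma$-monotone, then $D^{\sigma_i}(p_{x,i})=0$ for every line examined. By~\eqref{eq:lip}, an accurate run never records $(i,\sigma_i)$.
\end{proof}

The analysis of the far case uses the next claim at two levels, first to find a coordinate and then to find lines.

\begin{claim}\label{clm:dyadic}
Let $Y\in[0,1]$ be a random variable with $\E Y\ge\tau$. For each $k\in I(\tau)$, draw $t(k,\tau)$ independent copies of $Y$. With probability at least $1-e^{-4}$, there is a $k$ for which one of the copies drawn for $k$ is at least $2^{-k}$.
\end{claim}

\begin{proof}
The largest $k\in I(\tau)$ has $2^{-k}\le\tau/2$. Hence
\[
Y\le\frac\tau2+2\sum_{k\in I(\tau)}2^{-k}\,\mathbf 1[Y\ge2^{-k}].
\]
Taking expectations gives $\sum_k2^{-k}\Pr[Y\ge2^{-k}]\ge\tau/4$. The probability that all copies fail is at most $\exp\big(-\sum_kt(k,\tau)\Pr[Y\ge2^{-k}]\big)\le e^{-4}$.
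\end{proof}

\begin{lemma}\label{lem:reject}
If $p$ is $\eps$-far from unate, the algorithm rejects with probability at least $0.9$.
\end{lemma}

\begin{proof}
Choose $\sigma_i$ to minimize $a_i^{\sigma_i}$, for each $i$. Corollary~\ref{cor:es} below gives $\sum_i\min_sa_i^s\ge\eps^2$. So, for uniform $i$, the variable $Y=\min\{1,\min_sa_i^s/\eps^2\}$ has mean at least $1/n$. By Claim~\ref{clm:dyadic}, except with probability $e^{-4}$, some iteration chooses a coordinate $i$ with $\min_sa_i^s\ge2^{-j}\eps^2=\tau$.

Condition on all choices of coordinates, and fix one such iteration. For each sign $s$, apply Claim~\ref{clm:dyadic} to $Y=D^s(p_{x,i})^2$ with $x\sim p$. Except with probability $e^{-4}$, some line examined at some scale $k$ has $D^s(p_{x,i})\ge2^{-k/2}$. If the run is accurate, then $(i,s)$ is recorded, by~\eqref{eq:lip}. The total failure probability is at most $3e^{-4}+0.01<0.1$.
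\end{proof}

To test monotonicity, reject whenever a pair $(i,1)$ is recorded. The same proofs apply, with $a_i^1$ in place of $\min_sa_i^s$.

\subsection{The Directed Efron--Stein Inequality}

Theorem~\ref{thm:es} concerns Euclidean distance between functions. Applying it to the square root of the mass function gives the statement about total variation that we used above.

\begin{corollary}\label{cor:es}
If $p$ is $\eps$-far from every $\sigma$-monotone distribution, then $\sum_ia_i^{\sigma_i}\ge\eps^2$.
\end{corollary}

\begin{proof}
After reversing some coordinates, we may assume that $\sigma$ is all ones. Put $f=\sqrt p$, so that $\|f\|_2=1$. The constraint defining $C_i$ acts separately on each line $L$ in direction $i$. If $L$ passes through $x$ and $p(L)>0$, then $f$ restricted to $L$ is $\sqrt{p(L)}\sqrt{p_{x,i}}$. Summing over lines gives $\dist(f,C_i)^2=a_i^1$.

Let $g$ be the monotone function nearest to $f$. Theorem~\ref{thm:es} gives $\|f-g\|_2^2\le\sum_ia_i^1$. We have $g\ge0$, since otherwise $\max(g,0)$ would be nearer. We also have $g\neq0$, since a small positive constant is nearer to $f$ than $0$ is. Put $u=g/\|g\|_2$. Then $u^2$ is a monotone distribution, and Cauchy--Schwarz gives
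\[
\eps\le\dtv(p,u^2)\le\tfrac12\|f-u\|_2\|f+u\|_2=\sqrt{1-\langle f,u\rangle^2}.
\]
The last expression is the distance from $f$ to the line spanned by $g$, which is at most $\|f-g\|_2$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:es}}

Each $C_i$ is a closed convex cone. Let $\Pi_i$ be the Euclidean projection onto it. We use two standard facts: $\Pi_i$ is $1$-Lipschitz, and $f\mapsto\dist(f,C_i)^2$ is convex and differentiable, with gradient $2(f-\Pi_if)$.

\begin{claim}\label{clm:preserve}
For all $i$ and $j$, the map $\Pi_j$ sends $C_i$ into $C_i$.
\end{claim}

\begin{proof}
Assume $i\ne j$, as the other case is trivial. On each line in direction $j$, the map $\Pi_j$ is the projection $\Pi$ of $\R^m$ onto the nondecreasing vectors. Two such lines that differ only in coordinate $i$ carry pointwise comparable restrictions of any function in $C_i$. So it suffices to show that $u\le v$ implies $\Pi u\le\Pi v$.

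Put $a=\Pi u$ and $b=\Pi v$. The vectors $\min(a,b)$ and $\max(a,b)$ are nondecreasing, and
\[
\|u-\min(a,b)\|_2^2+\|v-\max(a,b)\|_2^2\le\|u-a\|_2^2+\|v-b\|_2^2 .
\]
Indeed, an entry $y$ with $a_y>b_y$ contributes $2(u_y-v_y)(a_y-b_y)\le0$ to the left side minus the right side, and other entries contribute nothing. Since projections are unique minimizers, $\min(a,b)=a$.
\end{proof}

\begin{lemma}\label{lem:angle}
For every $f$, the residuals $r_i=f-\Pi_if$ satisfy $\langle r_i,r_j\rangle\ge0$ for all $i,j$.
\end{lemma}

\begin{proof}
The function $\varphi(s)=\dist(f-sr_j,C_i)^2$ is convex, and $\varphi'(0)=-2\langle r_i,r_j\rangle$. By Claim~\ref{clm:preserve}, $\Pi_j\Pi_if\in C_i$. Hence
\[
\varphi(1)\le\|\Pi_jf-\Pi_j\Pi_if\|_2^2\le\|f-\Pi_if\|_2^2=\varphi(0).
\]
Convexity gives $\varphi'(0)\le0$.
\end{proof}

We can now prove the theorem. Define $F(f)=\big(\sum_i\dist(f,C_i)^2\big)^{1/2}$. Wherever $F$ is positive, its gradient is $\sum_ir_i/F$. This has norm at least $1$, because Lemma~\ref{lem:angle} gives $\|\sum_ir_i\|_2^2\ge\sum_i\|r_i\|_2^2=F^2$.

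Fix $f$ and $\lambda\in(0,1)$. Let $g$ minimize the continuous and coercive function $F(g)+\lambda\|g-f\|_2$. Suppose that $F(g)>0$, and move $g$ at unit speed against the gradient of $F$. The first term decreases at rate at least $1$, and the second increases at rate at most $\lambda$. This contradicts minimality, so $F(g)=0$ and $g\in\bigcap_iC_i$. Comparing $g$ with the candidate $f$ gives $\lambda\|g-f\|_2\le F(f)$. Letting $\lambda\to1$ proves Theorem~\ref{thm:es}.\qed

\section{Lower Bound for Testing Unateness}\label{sec:lb}

In this section we prove Theorem~\ref{thm:lb}. The tools are stated generally enough to be reused in Section~\ref{sec:grid}.

\subsection{Preliminaries}\label{sec:prelim}

We will construct two distributions over inputs, $\Dyes$ and $\Dno$. Every input from $\Dyes$ is monotone, and an input from $\Dno$ is $\eps$-far from unate with probability $1-o(1)$ as $n\to\infty$. A correct algorithm therefore has acceptance probabilities under $\Dyes$ and $\Dno$ that differ by at least $1/3-o(1)$. We show that the difference is at most $1/10$ if there are too few queries.

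By averaging over its random coins, we may assume that the algorithm is a decision tree of depth at most $Q$. An internal node holds a nonempty set $S$ and has one child for each answer $y\in S$. All our inputs have full support, so every query is well defined. The next lemma takes the place of the simulation by independent samples that is available for product distributions.

\begin{lemma}[Analyticity of the Acceptance Probability]\label{lem:analytic}
Let $p^0$ be a distribution with full support on a finite set. Let $h$ be a real function with $|h|\le1$ and $\E_{p^0}h=0$. For $t\in(-1,1)$, let $A(t)$ be the probability that a given decision tree of depth at most $Q$ accepts the distribution $p^0\cdot(1+th)$. Suppose that $\Var_{p^0(\cdot|S)}[h]\le v$ for every set $S$ queried in the tree. Then $A$ extends to an analytic function on the complex disc $|t|<1$, and
\[
|A(t)|\le\exp(2Qv|t|^2)\qquad\text{for }|t|\le1/2 .
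\]
\end{lemma}

\begin{proof}
Let $\bar h_S$ be the mean of $h$ under $p^0(\cdot|S)$. For real $t$, the answer to the query $S$ is $y$ with probability
\[
\kappa_t(y|S)=p^0(y|S)\,\frac{1+th(y)}{1+t\bar h_S}=p^0(y|S)\big(1+\lambda(h(y)-\bar h_S)\big),\qquad\text{where }\lambda=\frac{t}{1+t\bar h_S}.
\]
This expression is analytic for complex $|t|<1$. The function $A(t)$ is the sum, over accepting leaves, of the product of the factors $\kappa_t$ along the path to the leaf. So it is analytic there too.

If $|t|\le1/2$, then $|\lambda|\le2|t|$. Since $h-\bar h_S$ is real with mean zero under $p^0(\cdot|S)$, Cauchy--Schwarz gives
\[
\sum_{y\in S}|\kappa_t(y|S)|\le\Big(\E_{y\sim p^0(\cdot|S)}\big|1+\lambda(h(y)-\bar h_S)\big|^2\Big)^{1/2}=\big(1+|\lambda|^2\,\Var_{p^0(\cdot|S)}[h]\big)^{1/2}\le e^{2v|t|^2}.
\]
If the root queries $S$ and $A_y$ is the function for the subtree at answer $y$, then $A(t)=\sum_y\kappa_t(y|S)A_y(t)$. The bound follows by induction on the depth.
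\end{proof}

We certify distance from unateness using the majority function, with the convention $\sign(0)=0$.

\begin{claim}\label{clm:maj}
Let $M(\xi)=\sign(\xi_1+\dots+\xi_k)$ on $\{-1,1\}^k$.
\begin{enumerate}
\item If $g:\{-1,1\}^k\to\R$ is nondecreasing in every coordinate, then $\sum_\xi g(\xi)M(\xi)\ge0$.
\item If the $\xi_i$ are independent with means at least $\delta\ge0$, and $k\delta^2\le1/4$, then $\E M(\xi)\ge\delta\sqrt k/2$.
\end{enumerate}
\end{claim}

\begin{proof}
Harris's inequality~\cite{Har60} says that two nondecreasing functions are nonnegatively correlated under the uniform distribution. Since $M$ is nondecreasing with mean zero, the first part follows.

For the second part we may assume that $k\ge1$ and, as $M$ is nondecreasing, that all means equal $\delta$. Write $W=\sum_i\xi_i$ and let $\E_0$ be the uniform expectation. The density of $\xi$ relative to the uniform distribution is $(1-\delta^2)^{k/2}e^{\lambda W}$, where $\lambda=\frac12\ln\frac{1+\delta}{1-\delta}\ge\delta$. By the symmetry $\xi\mapsto-\xi$,
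\[
\E M(\xi)=(1-\delta^2)^{k/2}\,\E_0\sinh(\lambda|W|)\ge\sqrt{1-k\delta^2}\cdot\delta\,\E_0|W| .
\]
H\"older's inequality gives $\E_0|W|\ge(\E_0W^2)^{3/2}/(\E_0W^4)^{1/2}\ge\sqrt{k/3}$. Finally, $\sqrt{1-k\delta^2}\ge\sqrt3/2$.
\end{proof}

\subsection{The one-dimensional bias distributions}

The following is the moment matching lemma of~\cite{CCRSW25}, with the range reduced from $\ell^3$ to $\ell^2$.

\begin{lemma}\label{lem:moments}
For every integer $\ell\ge1$ there are finitely supported distributions $\cA$ on $[0,\ell^2]$ and $\cB$ on $\{-1\}\cup[0,\ell^2]$ such that
\begin{itemize}
\item every polynomial of degree at most $\ell$ has the same mean under $\cA$ and $\cB$, and
\item $\cB$ gives probability more than $1/9$ to $-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Interpolate at the nodes $0,1,4,\dots,\ell^2$. Every polynomial $P$ of degree at most $\ell$ satisfies
\begin{equation}\label{eq:lagrange}
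P(-1)=\sum_{j=0}^\ell z_jP(j^2),\qquad\text{where }z_j=\prod_{\substack{0\le i\le\ell\\i\ne j}}\frac{-1-i^2}{j^2-i^2}.
\end{equation}
Let $\Gamma=\prod_{i\ge1}(1+i^{-2})=\sinh(\pi)/\pi<3.7$. Then $|z_0|\le\Gamma$. For $j\ge1$, the factor with $i=0$ has absolute value $1/j^2$, so
\[
|z_j|\le\frac\Gamma{j^2}\prod_{\substack{1\le i\le\ell\\i\neq j}}\frac{i^2}{|i^2-j^2|}=\frac\Gamma{j^2}\cdot\frac{2\,(\ell!)^2}{(\ell-j)!\,(\ell+j)!}\le\frac{2\Gamma}{j^2}.
\]
Hence $\|z\|_1\le\Gamma(1+\pi^2/3)<16$.

Write $z_j=z_j^+-z_j^-$ for the positive and negative parts. Taking $P=1$ in~\eqref{eq:lagrange} shows that
\[
Z:=\sum_jz_j^+=1+\sum_jz_j^-=\frac{1+\|z\|_1}2<9 .
\]
Let $\cA$ give probability $z_j^+/Z$ to $j^2$. Let $\cB$ give probability $1/Z$ to $-1$ and $z_j^-/Z$ to $j^2$. The equality of means is~\eqref{eq:lagrange}.
\end{proof}

\subsection{The distributions $\Dyes$ and $\Dno$}

Write a point of $\{-1,1\}^n$ as $(x,z)$, where $x\in\{-1,1\}^d$, $d=n-1$, and $z\in\{-1,1\}$. Set
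\[
\delta=\frac{72\eps}{\sqrt d},\qquad\ell=\lceil\log_2(10n)\rceil,\qquad\alpha=\delta\ell^2 .
\]
Since $\eps\le1/144$, we have $d\delta^2\le1/4$, and $\alpha\le1/16$ for large $n$.

For $\theta\in[-\alpha,\alpha]^d$, let $\pi_\theta(x)=\prod_i\frac{1+\theta_ix_i}2$ be the product distribution with mean vector $\theta$. Let $\pi^*$ be the product distribution whose means all equal $\delta$. Define a distribution on $\{-1,1\}^n$ by
\begin{equation}\label{eq:mix}
p_\theta(x,z)=\tfrac14\,\pi_\theta(x)+\tfrac12\,\mathbf 1[z=1]\,\pi^*(x).
\end{equation}
A draw from $\Dyes$ is $p_\theta$, where the numbers $\theta_i/\delta$ are independent with law $\cA$. A draw from $\Dno$ is defined in the same way using $\cB$.

\begin{lemma}\label{lem:yes}
Every distribution drawn from $\Dyes$ is monotone.
\end{lemma}

\begin{proof}
When all $\theta_i$ are nonnegative, each term of~\eqref{eq:mix} is a product of nonnegative nondecreasing functions.
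\end{proof}

\begin{lemma}\label{lem:no}
With probability $1-o(1)$, a distribution drawn from $\Dno$ is $\eps$-far from unate.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:moments} and a Chernoff bound, with probability $1-o(1)$ at least $d/10$ indices have $\theta_i=-\delta$. Fix such a $\theta$, and let $g$ be a $\sigma$-monotone distribution for an arbitrary $\sigma$. There are a sign $s$ and a set $T\subseteq[d]$ with $|T|\ge d/20$ such that $\theta_i=-\delta$ and $\sigma_i=s$ for all $i\in T$.

Put $M(x)=\sign(\sum_{i\in T}x_i)$ and $\beta=\E_{\pi^*}M$. By the second part of Claim~\ref{clm:maj},
\[
\beta\ge\tfrac12\delta\sqrt{d/20}>8\eps .
\]
The coordinates in $T$ have mean $-\delta$ under $\pi_\theta$, so $\E_{\pi_\theta}M=-\beta$. It follows from~\eqref{eq:mix} that
\[
\sum_xp_\theta(x,-1)M(x)=-\frac\beta4\qquad\text{and}\qquad\sum_xp_\theta(x,1)M(x)=\frac\beta4 .
\]
Whichever sign $s$ is, we get $s\sum_xp_\theta(x,-s)M(x)=-\beta/4$.

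On the other hand, $sg$ is nondecreasing in the coordinates of $T$. Apply the first part of Claim~\ref{clm:maj} for each setting of the coordinates in $[d]\setminus T$, and add the results. This gives $s\sum_xg(x,-s)M(x)\ge0$. Since $|M|\le1$, we conclude that $\|p_\theta-g\|_1\ge\beta/4$. Thus $\dtv(p_\theta,g)\ge\beta/8>\eps$.
\end{proof}

\subsection{Indistinguishability of $\Dyes$ and $\Dno$}

We state the replacement argument for a general family of inputs.

\begin{definition}\label{def:smooth}
Let $(p_\theta)$, for $\theta\in[-\alpha,\alpha]^N$, be distributions with full support on a finite set. The family is \emph{$v$-smooth} for a class of queries if the following holds for every index $r\in[N]$ and every setting of the parameters other than $\theta_r$. Let $p^0$ be the member with $\theta_r=0$. Then there is a function $h$ with $|h|\le1$ such that $p_\theta=p^0\cdot(1+\theta_rh)$ for all $\theta_r\in[-\alpha,\alpha]$, and $\Var_{p^0(\cdot|S)}[h]\le v$ for every query $S$ in the class.
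\end{definition}

\begin{lemma}[Replacement]\label{lem:replace}
Let $\delta>0$ and $\alpha=\delta\ell^2\le1/16$. Let $(p_\theta)$ be a family with $N$ parameters that is $v$-smooth for a class of queries. Consider an adaptive algorithm that makes at most
\[
Q\le\frac1{128\,v\,\delta^2\ell^3}
\]
queries from this class. Its probability of accepting $p_\theta$ when the $\theta_r/\delta$ are independent with law $\cA$ differs by at most $N2^{-\ell}$ from the same probability with law $\cB$.
\end{lemma}

\begin{proof}
Change the laws of $\theta_1/\delta,\dots,\theta_N/\delta$ from $\cA$ to $\cB$ one at a time. It suffices to show that each step changes the acceptance probability by at most $2^{-\ell}$.

Consider step $r$, and condition on all the other parameters. Let $A(t)$ be the acceptance probability when $\theta_r=t$. The function $h$ in Definition~\ref{def:smooth} has mean zero under $p^0$, because every $p_\theta$ is a distribution. So Lemma~\ref{lem:analytic} applies. On the circle $|t|=8\alpha\le1/2$ it gives
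\[
|A(t)|\le\exp(128\,Qv\,\delta^2\ell^4)\le e^\ell .
\]
By Cauchy's estimate, the $j$th Taylor coefficient of $A$ at $0$ has modulus at most $e^\ell(8\alpha)^{-j}$. Let $P$ be the Taylor polynomial of degree $\ell$. For $|t|\le\alpha$,
\[
|A(t)-P(t)|\le e^\ell\sum_{j>\ell}8^{-j}=\frac17\Big(\frac e8\Big)^\ell\le\frac{2^{-\ell}}2 .
\]
Under both laws we have $|\theta_r|\le\alpha$, and $P(\theta_r)$ has the same mean by Lemma~\ref{lem:moments}. The two means of $A(\theta_r)$ therefore differ by at most $2^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We check that the family~\eqref{eq:mix} is $1$-smooth for arbitrary queries. Fix $r$, and let $\theta^0$ be $\theta$ with its $r$th entry set to zero. Then $\pi_\theta(x)=\pi_{\theta^0}(x)(1+\theta_rx_r)$. Hence $p_\theta=p_{\theta^0}\cdot(1+\theta_rh)$, where
\[
h(x,z)=x_r\cdot\frac{\pi_{\theta^0}(x)/4}{p_{\theta^0}(x,z)}\in[-1,1].
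\]
A function with values in $[-1,1]$ has variance at most $1$ under every distribution.

By Lemma~\ref{lem:replace}, an algorithm with at most $1/(128\delta^2\ell^3)$ queries has acceptance probabilities under $\Dyes$ and $\Dno$ within $d2^{-\ell}\le1/10$ of each other. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, it cannot be correct for large $n$. Since $1/(128\delta^2\ell^3)=\Omega(n/(\eps^2\log^3n))$, the theorem follows.
\end{proof}

\section{Lower Bound for Hypergrids}\label{sec:grid}

We now prove Theorem~\ref{thm:grid}, following the plan of Section~\ref{sec:prelim}. For $m\ge3$ a product distribution need not be unate, so no mixture is required.

\subsection{The distributions $\Dyes$ and $\Dno$}

Set
\[
b=\Big\lfloor\frac{m-1}2\Big\rfloor\ge\frac m4,\qquad\delta=\frac{320\eps}{\sqrt n},\qquad\ell=\lceil\log_2(10mn)\rceil,\qquad\alpha=\delta\ell^2 .
\]
Then $n\delta^2\le1/4$. If the constant $c$ in the theorem is small enough, then $m\alpha\le1/6$. In particular $\alpha\le1/18$.

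For $j\in[b+1]$, put $w_j=1+9\alpha(j-1)$, which lies in $[1,2]$. Put $Z=\sum_{y\in[m]}w_{\lceil y/2\rceil}$, which lies in $[m,2m]$. Given parameters $\theta_{ij}\in[-\alpha,\alpha]$ for $i\in[n]$ and $j\in[b]$, define a distribution $\nu_i$ on $[m]$ by
\[
\nu_i(2j-1)=\frac{w_j(1-\theta_{ij})}Z,\qquad\nu_i(2j)=\frac{w_j(1+\theta_{ij})}Z\qquad(j\in[b]),
\]
and $\nu_i(y)=w_{b+1}/Z$ for the one or two symbols $y>2b$. Every symbol has mass at least $1/(4m)$. Let $p_\theta=\nu_1\times\dots\times\nu_n$. As before, $\Dyes$ and $\Dno$ draw the numbers $\theta_{ij}/\delta$ independently from $\cA$ and from $\cB$, respectively.

For all values of the parameters, the marginals rise between consecutive steps. Indeed, for $j\in[b]$,
\begin{equation}\label{eq:step}
\frac{\nu_i(2j+1)-\nu_i(2j)}{\nu_i(2j+1)+\nu_i(2j)}\ge\frac{9\alpha-4\alpha}{4(1+\alpha)}\ge\alpha\ge\delta .
\end{equation}

\begin{lemma}\label{lem:gridfar}
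Every distribution drawn from $\Dyes$ is monotone. With probability $1-o(1)$, a distribution drawn from $\Dno$ is $\eps$-far from unate.
\end{lemma}

\begin{proof}
If all parameters are nonnegative, then each $\nu_i$ is nondecreasing by~\eqref{eq:step}. This proves the first statement.

For the second, let $N_i$ be the number of $j$ with $\theta_{ij}=-\delta$. With probability $1-o(1)$ we have $\sum_iN_i\ge nb/10$. Fix such a $\theta$, and let $g$ be a $\sigma$-monotone distribution for an arbitrary $\sigma$. In each coordinate $i$ we select disjoint pairs of symbols.
\begin{itemize}
\item If $\sigma_i=1$, select the $N_i$ pairs $\{2j-1,2j\}$ with $\theta_{ij}=-\delta$.
\item If $\sigma_i=-1$, select the $b\ge N_i$ pairs $\{2j,2j+1\}$ with $j\in[b]$.
\end{itemize}
When $x_i$ lies in a selected pair, put $\xi_i=1$ if $x_i$ is the symbol of the pair with larger $\nu_i$-mass, and put $\xi_i=-1$ otherwise. Under $\nu_i$ conditioned on the pair, $\xi_i$ has mean at least $\delta$. This holds by definition in the first case and by~\eqref{eq:step} in the second. In both cases, $g$ is nonincreasing in $\xi_i$.

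The selected pairs and the remaining single symbols partition $[m]$ in each coordinate. The product of these partitions divides $[m]^n$ into cells, each of which is a Boolean cube with coordinates $\xi_i$. Let $K(x)$ be the dimension of the cell containing $x$. Let $M(x)$ be the sign of the sum of the $K(x)$ variables $\xi_i$. Each selected pair has mass at least $1/(2m)$, so
\[
\E_{p_\theta}K\ge\sum_i\frac{N_i}{2m}\ge\frac n{80}.
\]
Under $p_\theta$, the $\xi_i$ are independent given the cell. Applying Claim~\ref{clm:maj} in each cell, and using $K\le n$, we get
\[
\E_gM\le0\qquad\text{and}\qquad\E_{p_\theta}M\ge\frac\delta2\,\E_{p_\theta}\sqrt K\ge\frac{\delta}{2\sqrt n}\,\E_{p_\theta}K\ge\frac{\delta\sqrt n}{160}=2\eps .
\]
Since $|M|\le1$, it follows that $\dtv(p_\theta,g)\ge\eps$.
\end{proof}

\subsection{Indistinguishability of $\Dyes$ and $\Dno$}

\begin{claim}\label{clm:gridsmooth}
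The family $(p_\theta)$ is $(4/m)$-smooth for subcube queries.
\end{claim}

\begin{proof}
For the parameter $\theta_{ij}$, take $h(x)=\mathbf 1[x_i=2j]-\mathbf 1[x_i=2j-1]$. The normalizer $Z$ does not depend on $\theta$, so $p_\theta=p^0\cdot(1+\theta_{ij}h)$. If a subcube fixes coordinate $i$, then $h$ is constant on it. Otherwise, conditioning the product distribution $p^0$ on the subcube leaves the law of $x_i$ unchanged. The variance of $h$ is then at most $\Pr[x_i\in\{2j-1,2j\}]=2w_j/Z\le4/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Apply Lemma~\ref{lem:replace} with $N=nb$ and $v=4/m$. An algorithm with at most $m/(512\delta^2\ell^3)$ subcube queries has acceptance probabilities under $\Dyes$ and $\Dno$ within $nb2^{-\ell}\le1/10$ of each other. By Lemma~\ref{lem:gridfar}, for large $n$ it can test neither unateness nor monotonicity. Finally, $m/(512\delta^2\ell^3)=\Omega\big(mn/(\eps^2\log^3(mn))\big)$.
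\end{proof}

\end{document}
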